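# Seshadri constants on surfaces of Picard number one: beyond the Steffens–Szemberg bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth complex projective surface of Picard number one. Let $L$ be the ample generator of $\operatorname{Num}(X)$ and put $d=L^2$. Write $\varepsilon(L;1)$ for the Seshadri constant at a very general point, and let
$$\gamma(X)=\sqrt d-\varepsilon(L;1)\ \ge 0$$
be its distance from the maximal possible value.

### Previous results

Steffens [St] proved that $\varepsilon(L;1)\ge\lfloor\sqrt d\rfloor$, so $\gamma<1$. For non-square $d$, Szemberg [Sz] improved this to
$$\varepsilon(L;1)\ge \frac{td}{t\lfloor\sqrt d\rfloor+1},\qquad t=\left\lceil \frac1{2(\sqrt d-\lfloor\sqrt d\rfloor)}\right\rceil .$$
He conjectured that $\varepsilon(L;1)\ge Pd/Q$, where $(P,Q)$ is the primitive solution of $Q^2-dP^2=1$. Equality holds on abelian surfaces by Bauer [Ba]. Farnik, Szemberg, Szpond and Tutaj-Gasińska [FSST] proved the conjecture for $P\le2$, and confined the possible exceptional values to a finite list for each $d$.

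These lower bounds rest on the Ein–Lazarsfeld inequality $C^2\ge m(m-1)$ for curves with a moving $m$-fold point [EL], and on its refinement by a gonality term [KSS]. Uniformly in $d$ they give only $\gamma\le\frac12$, as the degrees $d=n^2-n+2$ show. The conjecture would give $\gamma<1/(2\sqrt d)$, and abelian surfaces with $d=n^2-1$ attain this asymptotically.

Recently Rollenske [Ro] and Cao [Ca] proved $\gamma=0$ for *very general* surfaces of degree at least four in $\mathbb P^3$, and [Ro] does the same for very general K3 surfaces of degree two. The results below make no genericity assumption on the surface.

### New results

**Theorem A.** *Suppose $X$ is of general type, with $K_X\equiv aL$ and irregularity $q$. Put $\Lambda=16q+33$. Then*
$$\gamma(X)\le \frac{128\,\Lambda^4\exp\!\big(\sqrt{8\log\Lambda\,\log d}\,\big)}{a\sqrt d}.$$
*In particular, for surfaces of general type with Picard number one and bounded irregularity (or irregularity $d^{o(1)}$),*
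$$\varepsilon(L;1)\ \ge\ \sqrt d-d^{-1/2+o(1)}\qquad(d\to\infty).$$

The exponent $-\frac12$ is that of the uniform bound predicted by Szemberg's conjecture. To my knowledge it was not known that $\gamma\to0$, even for regular surfaces of general type.

The second theorem improves the constant $\frac12$ with no assumption on the type of the surface.

**Theorem B.** *For every surface $X$ of Picard number one and every integer $n\ge1$,*
$$\gamma(X)\le\frac n{4n-2}+\frac{n(n+1)(4n+5)}{12(2n-1)\sqrt d}.$$
*Thus $\gamma\le\frac13+\frac{13}{6\sqrt d}$ and $\gamma\le\frac14+O(d^{-1/6})$. For K3 surfaces, $\gamma\le\frac18+O(d^{-1/10})$. The implied constants are absolute.*

**Corollary C.** *Szemberg's conjecture holds in the following cases.*

1. *$X$ is arbitrary, $P=3$ and $d>102^2$.*
2. *$X$ is a K3 surface, $P\le7$ and $d$ is sufficiently large.*
3. *$X\subset\mathbb P^3$, $P\le d^{1/2-\eta}$ and $d\ge d_0(\eta)$, for any fixed $\eta>0$.*

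The full conjecture is not proved here. For K3 surfaces, and for surfaces whose irregularity is large compared with $d$, we obtain only Theorem B. The constants in Theorem A are not optimized.

### Method

Ein and Lazarsfeld differentiate a family of submaximal curves once. We use the algebra generated by derivatives of all orders. Bogomolov's inequality and the Picard number hypothesis force this algebra to grow quickly. Castelnuovo's bound shows that it cannot do so when $K_X$ is ample, unless the curves have large degree.

## 2. The generic submaximal curve

From now on assume $\gamma(X)>0$.

A submaximal Seshadri constant on a surface is computed by an integral curve [St, proof of Proposition 4]. By countability of the components of the Hilbert scheme, there are integers $k,m$ with
$$\varepsilon(L;1)=kd/m,\qquad s:=m^2-k^2d>0,$$
such that a general $z\in X$ lies with multiplicity $m$ on an integral curve $C_z\equiv kL$. Note that $m\ge2$. The curve $C_z$ is unique, since two such curves would have intersection number at least $m^2>k^2d$. So these curves form a flat family
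$$D\subset U\times X$$
over a dense open set $U\subset X$. Local equations $F$ of $D$ vanish to order $m$ along the diagonal.

Let $\Omega$ be an algebraic closure of $\Omega_0=\mathbb C(U)$. Let $C\subset X_\Omega$ be the geometric generic fibre of $D$, and let $x\in X(\Omega)$ be the point given by the diagonal, with maximal ideal $\mathfrak m\subset\mathcal O_x$. We still have $\operatorname{Num}(X_\Omega)=\mathbb ZL$. Let $\Phi$ be the function field of $X_\Omega$.

Choose a transcendence basis of $\mathbb C(X)$. Call it $x_1,x_2$ on the first factor and $y_1,y_2$ on the second. Then $u_i=x_i-y_i$ are local parameters at $x$. The derivations $\partial_i=\partial/\partial x_i$ act on $\Omega$, on $\mathcal O_{X_\Omega}$ and on $\Phi$. They kill functions from the second factor.

Let $v=\operatorname{ord}_x$. A nonzero $g\in\Phi$ has an initial form, which is a homogeneous element of $\Omega(u_1,u_2)$ of degree $v(g)$. We have $v(\partial_ig)\ge v(g)-1$, and the term of $\partial_i g$ of degree $v(g)-1$ is obtained by applying $\partial/\partial u_i$ to the initial form of $g$. Let $f$ be the initial form of $F$.

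**Lemma 1.** *For every nonzero $\Omega$-linear combination $\partial$ of $\partial_1,\partial_2$, the section $\partial F|_C$ of $\mathcal O_C(C)$ is nonzero. Moreover $s\le m$, and $f$ has at least two non-proportional linear factors.*

*Proof.* This is the argument of [EL]. The map $z\mapsto C_z$ is quasi-finite because $z\in\operatorname{Sing}C_z$. Its differential $\partial\mapsto\partial F|_C$ is therefore injective at the generic point. Since $\partial F\in\mathfrak m^{m-1}$, we get $k^2d\ge m(m-1)$, that is, $s\le m$. If $f$ were a power of a linear form, some $\partial\ne0$ would have $\partial F\in\mathfrak m^m$. This would give $k^2d\ge m^2$. ∎

In particular,
$$\gamma(X)=\frac{s\sqrt d}{m(m+k\sqrt d)}\le\frac{s}{2km}\le\frac1{2k}.\tag{1}$$

Let $\pi:Y\to X_\Omega$ be the blow-up at $x$, with exceptional curve $E$, and let $\tilde C$ be the strict transform of $C$. We also write $L$ for $\pi^*L$. Then
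$$\tilde C^2=-s,\qquad \tilde C\cdot E=m,\qquad E^2=-1.$$
The divisors
$$\Gamma=\tilde C+E,\qquad N=m\tilde C+sE$$
meet their components non-negatively, so they are nef. They satisfy
$$\Gamma^2<2m,\qquad N\cdot\tilde C=0,\qquad N\cdot E>0,\qquad N^2>0.$$

## 3. A slope inequality

Slope semistability and Harder–Narasimhan filtrations make sense for the nef and big class $N$. An $N$-semistable torsion-free sheaf $G$ satisfies Bogomolov's inequality
$$\operatorname{ch}_2(G)\le \frac{c_1(G)^2}{2\operatorname{rk}G}.$$
Indeed, if it fails, then by [HL, Theorem 7.3.3] there is a subsheaf $G'$ with $c_1(G')/\operatorname{rk}G'-c_1(G)/\operatorname{rk}G$ in the open positive cone. Such a class has positive intersection with $N$.

Let $W$ be a torsion-free sheaf on $Y$ with $c_1(W)\cdot L=0$. Call a subsheaf $W'\subset W$ *level* if it is nonzero, saturated, and $c_1(W')\cdot L=0$. The next proof uses an elementary modification along a curve, as in Bogomolov's restriction theorem [HL, §7.3].

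**Proposition 2.** *Let $W$ be torsion-free of rank $r$ on $Y$, with $c_1(W)\equiv\lambda E$. Assume that:*

* *every subsheaf $W'\subset W$ has $c_1(W')\cdot L\le0$;*
* *every level subsheaf has a nonzero homomorphism to some line bundle of degree at most $\delta$ on $\tilde C$.*

*Then*
$$\frac\lambda r\le\frac{\delta+s/2}{m}-\frac{\operatorname{ch}_2(W)}{\sqrt d}.$$

*Proof.* Suppose $G$ has rank $\rho$ and $c_1(G)\equiv-\alpha\tilde C+\rho\beta E$. Its $N$-slope is $\beta\,(N\cdot E)$, and $c_1(G)^2=-s\alpha^2-2m\rho\alpha\beta-\rho^2\beta^2$. So if $G$ is $N$-semistable, then
$$\operatorname{ch}_2(G)\le-m\alpha\beta.\tag{2}$$

Let $0=W_0\subset\dots\subset W_l=W$ be the Harder–Narasimhan filtration for $N$. Let $G_i=W_i/W_{i-1}$ have invariants $\alpha_i,\beta_i$ as above. Then $\beta_1>\dots>\beta_l$ and $\beta_1\ge\lambda/r$.

Put $A_i=\alpha_1+\dots+\alpha_i$, so that $A_l=0$. The number $c_1(W_i)\cdot L=-A_ikd$ is a non-positive integer multiple of $d$, because $\operatorname{Num}(X_\Omega)=\mathbb ZL$. Hence
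$$A_i=0\quad\text{or}\quad A_i\ge1/k.$$
By (2), $e_i:=-\operatorname{ch}_2(G_i)-m\alpha_i\beta_i\ge0$. Summation by parts gives
$$-\operatorname{ch}_2(W)=\sum_i e_i+m\sum_{i<l}A_i(\beta_i-\beta_{i+1}),\tag{3}$$
and every term on the right is non-negative.

Let $j\ge1$ be the first index with $A_j=0$. Then $W_j$ is level, so there is a nonzero map $W_j\to M$, where $M$ is a line bundle on $\tilde C$ of degree at most $\delta$. Let $i\le j$ be the first index such that this map is nonzero on $W_i$. It induces a nonzero map $G_i\to M$.

The image has finite colength in $M$. As a sheaf on $Y$, it therefore has $c_1=\tilde C$ and
$$\operatorname{ch}_2\le\deg M-\tilde C^2/2\le\delta+s/2.$$
The kernel has the same rank and $N$-slope as $G_i$, so it is $N$-semistable. Its invariants are $\alpha_i+1$ and $\beta_i$. Applying (2) to the kernel gives
$$m\beta_i\le\delta+s/2+e_i .$$
For $1\le t<i$ we have $kA_t\ge1$. So by (3),
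$$m\beta_1\le \delta+\frac s2+e_i+km\sum_{t<i}A_t(\beta_t-\beta_{t+1})\le\delta+\frac s2-k\operatorname{ch}_2(W).$$
Divide by $m$, and use $k/m<1/\sqrt d$ and $-\operatorname{ch}_2(W)\ge0$. ∎

**Remark 3.** Suppose $W$ agrees with a trivial bundle $V\otimes\mathcal O$ away from $E$. The Plücker coordinates of a subsheaf $W'$ are sections of $(\det W')^{-1}$ on $X_\Omega\setminus\{x\}$. Thus $c_1(W')\cdot L\le0$, and equality forces their ratios to be constant. So the first hypothesis of Proposition 2 holds, and every level subsheaf agrees away from $E$ with $V'\otimes\mathcal O$ for some subspace $0\ne V'\subset V$.

## 4. Proof of Theorem B

Let $T$ be the sheaf of derivations $b_1\partial_1+b_2\partial_2$, with $b_i\in\mathcal O_Y$, that preserve $\mathcal O_Y$. Such an expression sends the coordinate $t=u_2/u_1$ to $(b_2-tb_1)/u_1$. So the condition is that $(b_1,b_2)|_E$ lies in the tautological line bundle, and there is an exact sequence
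$$0\to T\to\mathcal O_Y^2\to\mathcal O_E(1)\to0.$$
Thus $T$ is locally free with $c_1(T)=-E$ and $\operatorname{ch}_2(T)=-\frac32$. By the splitting principle, $W=\operatorname{Sym}^nT$ has
$$\frac\lambda r=-\frac n2,\qquad -\operatorname{ch}_2(W)=\frac{n(n+1)(4n+5)}{12}.$$

Differentiating a local equation of $\tilde C$ gives a map $T\to\mathcal O_{\tilde C}(\tilde C)$. It induces a map $W\to\mathcal O_{\tilde C}(n\tilde C)$, whose target has degree $-ns$. Away from $E$, a nonzero constant binary form $B$ is sent to $B(\partial_1F,\partial_2F)|_C$. This is nonzero by Lemma 1, since $B$ is a product of linear forms and $C$ is integral. By Remark 3, Proposition 2 applies with $\delta=-ns$. It yields
$$\frac sm\le\frac n{2n-1}+\frac{n(n+1)(4n+5)}{6(2n-1)\sqrt d}.\tag{4}$$
By (1) we have $\gamma\le s/(2m)$, which proves the first assertion. The next two follow by taking $n=2$ and $n=\lceil d^{1/6}\rceil$.

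Now let $X$ be a K3 surface. We differentiate along the second factor as well. Let $T'\subset\mathcal O_Y^2\oplus\pi^*T_X$ be the sheaf of derivations that preserve $\mathcal O_Y$. The same local computation gives
$$0\to T'\to\mathcal O_Y^2\oplus\pi^*T_X\to\mathcal O_E(1)\to0.$$
So $T'$ has rank four, $c_1=-E$ and $\operatorname{ch}_2=-24-\frac32$. Hence $W=\operatorname{Sym}^nT'$ has $\lambda/r=-n/4$ and $\operatorname{ch}_2(W)=O(n^5)$, with an absolute constant. As before, $W$ maps to $\mathcal O_{\tilde C}(n\tilde C)$.

Away from $E$,
$$W=\bigoplus_{j=0}^n\operatorname{Sym}^{n-j}\langle\partial_1,\partial_2\rangle\otimes\operatorname{Sym}^jT_X .$$
By Yau's theorem, $X$ has a Ricci-flat Kähler metric in the class $c_1(L)$, and its holonomy is $SU(2)$. The bundles $\operatorname{Sym}^jT_X$ are therefore irreducible Hermite–Einstein bundles, hence stable of degree zero [Ko]. They have distinct ranks, and they remain stable over $\Omega$.

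So the first hypothesis of Proposition 2 holds. Moreover, away from $E$ every level subsheaf is a direct summand, and it contains $B\otimes\operatorname{Sym}^jT_X$ for some $j$ and some binary form $B\ne0$. This summand has nonzero image, by Lemma 1 and because $T_X\to\mathcal O_C(C)$ is surjective at the smooth points of $C$. Proposition 2 gives
$$\frac sm\le \frac n{4n-2}+O\!\left(\frac{n^4}{\sqrt d}\right).$$
Taking $n=\lceil d^{1/10}\rceil$, we obtain
$$\frac sm\le\frac14+O(d^{-1/10}).\tag{5}$$
Together with (1), this completes the proof. ∎

## 5. The algebra of logarithmic derivatives

Put $p=q+1$, so that $\Lambda=16(p+1)+1$.

**Lemma 4.** *After a general $\mathbb C$-linear change of the chosen coordinates, there are $w_1,w_2\in\Omega_0(X)$ with the following properties.*

1. *Each $w_i$ is regular away from $C$, and $\partial_i^jw_i$ has a pole of order exactly $p+j$ along $C$ for every $j\ge0$.*
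2. *We have $v(w_i)=-p$, and the initial forms of $w_1,w_2$ are algebraically independent over $\Omega$.*

*Proof.* Take local equations $F_\mu$ of the curve on an affine cover of $X_{\Omega_0}$. For fixed $i$, the cocycles $\partial_i^j\log(F_\mu/F_\nu)$ with $1\le j\le q+1$ have linearly dependent classes in the $q$-dimensional space $H^1(X_{\Omega_0},\mathcal O)$. A nontrivial combination of the $\partial_i^j\log F_\mu$ therefore glues after adding regular functions.

Normalize its top coefficient to be $1$, and apply a suitable power of $\partial_i$. This gives a rational function which locally has the form
$$w_i=\partial_i^p\log F+\sum_{1\le j<p}c_{ij}\,\partial_i^j\log F+(\text{regular}),\qquad c_{ij}\in\Omega_0.$$
Property 1 follows because $\partial_iF|_C\ne0$.

Write $f=\prod_t\ell_t^{m_t}$ with pairwise non-proportional $\ell_t=b_{t1}u_1+b_{t2}u_2$. Then $v(w_i)\ge-p$, and the term of $w_i$ of degree $-p$ is
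$$(-1)^{p-1}(p-1)!\sum_t m_t\,b_{ti}^p\,\ell_t^{-p}.$$
There are at least two factors $\ell_t$ by Lemma 1. Since $GL_2(\mathbb C)$ is Zariski dense in $GL_2(\Omega)$, we may choose the coordinates so that $(b_{11}b_{22})^p\ne(b_{12}b_{21})^p$. The functions $\ell_t^{-p}$ are linearly independent, so the two displayed forms are linearly independent too. Non-proportional homogeneous functions of the same nonzero degree are algebraically independent. ∎

Give $\partial_1^{j_1}\partial_2^{j_2}w_i$ the weight $p+j_1+j_2$. Let $R_n\subset\Phi$ be the $\Omega$-span of all products of these functions of total weight at most $n$, including the empty product. Put $h(n)=\dim_\Omega R_n$. Then
$$R_n\subset H^0(Y,\mathcal O_Y(n\Gamma)),\qquad R_nR_{n'}\subset R_{n+n'},\qquad\partial_iR_n\subset R_{n+1}.$$

### Approximating local functions

Let $J=\det(\partial_jw_i)\in R_{2p+2}$. The initial forms of $w_1,w_2$ have nonzero Jacobian, so $v(J)=-2p-2$. The point of the next lemma is that the weight grows only linearly with the precision.

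**Lemma 5.** *For every $g\in\mathcal O_x$ and every $t\ge1$, there is $g'\in J^{-2t}R_{4(p+1)t}$ with $v(g-g')>t$.*

*Proof.* Define a derivation $\theta=\theta_1\partial_1+\theta_2\partial_2$ by requiring $\theta w_i=-pw_i$ for $i=1,2$. By Cramer's rule, $\theta_j\in J^{-1}R_{2p+1}$. By Euler's identity for the initial forms of the $w_i$, the initial form of $\theta_j$ is $u_j$. Consequently, for $\varphi\in\Phi$ and $j\ge1$,
$$v(\varphi)\ge j\ \Longrightarrow\ v\big((1-\theta/j)\varphi\big)\ge j+1.\tag{6}$$
The Leibniz rule also gives
$$\theta(J^{-e}R_n)\subset J^{-e-2}R_{n+4(p+1)}.\tag{7}$$

The polynomials in $\mathbb C[y_1,y_2]$ span $\mathcal O_x/\mathfrak m^{t+1}$ over $\Omega$, so we may assume that $g$ is such a polynomial. Put $\hat g=g(x_1,x_2)\in\Omega$ and
$$g'=(1-\theta/t)\cdots(1-\theta/2)(1-\theta)\,\hat g.$$
We have $\theta g=0$ and $v(\hat g-g)\ge1$, so (6) gives $v(g'-g)>t$. By (7), and since $J^2\in R_{4(p+1)}$, the function $g'$ lies in $J^{-2t}R_{4(p+1)t}$. ∎

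### A lower bound for growth

**Proposition 6.** *If $n\ge1$ and $16\,n\,h(n)\le\sqrt d$, then $h(\Lambda n)\ge n^2h(n)$.*

*Proof.* Put $V=R_n$ and $r=h(n)$. Elements of $V$ have $v\ge-n$, so multiplication induces an $\Omega$-linear map
$$\mu:V\otimes(\mathfrak m^n/\mathfrak m^{4n})\longrightarrow\Phi/\{v\ge3n\}.$$
By Lemma 5 with $t=4n$, its image lies in the image of $J^{-8n}R_{\Lambda n}$. Hence
$$\operatorname{rank}\mu\le h(\Lambda n).\tag{8}$$
We bound the kernel of $\mu$ using Proposition 2.

*Step 1: a sheaf built from the kernel.* View $\ker\mu$ as a space of sections of $V\otimes\mathcal O_{3nE}(-nE)$. Let $\mathcal G$ be the subsheaf that these sections generate, and let $\lambda$ be its length at the generic point of $E$. Let $W^\circ\subset V\otimes\mathcal O_Y(-nE)$ be the preimage of $\mathcal G$, and set $W=W^\circ(4nE)$. Then
$$0\to V\otimes\mathcal O_Y\to W\to\mathcal G(4nE)\to0,\qquad c_1(W)=\lambda E.$$

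The sheaves $I_E^j\mathcal G/I_E^{j+1}\mathcal G$ are quotients of sums of copies of $\mathcal O_E(j)$, so they have non-negative degree on $E$. A sheaf on $E$ of degree $e$ and rank $\rho$ has $\operatorname{ch}_2=e+\rho/2$ on $Y$. Thus $\operatorname{ch}_2(\mathcal G)\ge0$, and
$$-\operatorname{ch}_2(W)\le4n\lambda.$$

*Step 2: bounding $\lambda$.* By the definition of $\ker\mu$, multiplication sends $W^\circ$ into $\mathcal O_Y(n\tilde C-3nE)$. So it sends $W$ into $\mathcal O_Y(n\tilde C+nE)$.

By Remark 3, a level subsheaf $W'$ corresponds to a subspace $0\ne V'\subset V$. Let $j$ be the largest pole order along $C$ of an element of $V'$. Here $j\ge0$, since an element of $V$ with no pole along $C$ is constant. Then $W'$ maps into $\mathcal O_Y(j\tilde C+nE)$, and the induced map to $\mathcal O_{\tilde C}(j\tilde C+nE)$ is nonzero. This line bundle has degree $nm-js\le nm$.

Proposition 2, together with $s\le m$ and $16nr\le\sqrt d$, gives
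$$\frac\lambda r\le n+\frac12+\frac{4n\lambda}{\sqrt d}\le n+\frac12+\frac{\lambda}{4r}.$$
Hence $\lambda\le2nr$.

*Step 3: counting.* Filter $V\otimes\mathcal O_{3nE}(-nE)$ by order of vanishing along $E$. The graded pieces are $V\otimes\mathcal O_E(j)$ for $n\le j<4n$. The induced graded pieces of $\mathcal G$ are subsheaves of these, of ranks $r_j\le r$ with $\sum r_j=\lambda$. Since $E\cong\mathbb P^1$,
$$\dim\ker\mu\le h^0(\mathcal G)\le\sum_jr_j(j+1).$$
The source of $\mu$ has dimension $\sum_jr(j+1)$. Therefore
$$\operatorname{rank}\mu\ge\sum_{j=n}^{4n-1}(r-r_j)(j+1)\ge n(3nr-\lambda)\ge n^2r.$$
Combine this with (8). ∎

### An upper bound for growth

**Lemma 7.** *The functions $w_i$ and $\partial_jw_i$ generate $\Phi$ over $\Omega$.*

*Proof.* Let $\Phi_0=\Omega(w_1,w_2)$, and let $\Phi_1$ be generated over $\Phi_0$ by the $\partial_jw_i$. By Lemma 4, the extension $\Phi/\Phi_0$ is finite. Since $\partial_j\Phi_0\subset\Phi_1$, differentiating minimal polynomials over $\Phi_0$ shows that $\partial_j\Phi_1\subset\Phi_1$.

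Suppose $\Phi_1\ne\Phi$. Choose a $\Phi_1$-embedding $\sigma:\Phi\to\overline\Phi$ other than the inclusion. Derivations extend uniquely to algebraic extensions, so $\sigma$ commutes with $\partial_1$ and $\partial_2$. Their common kernel in $\overline\Phi$ is the algebraic closure of the function field $\mathbb C(X)$ of the second factor. Thus $\sigma$ restricts to an embedding $\mathbb C(X)\to\overline{\mathbb C(X)}$ other than the inclusion.

This embedding defines an irreducible surface $S\subset X\times X$ that dominates both factors and is not the diagonal. The equality $\sigma(w_1)=w_1$ says that
$$w_1(\cdot,y)=w_1(\cdot,y')\quad\text{in }\mathbb C(U)$$
for general $(y,y')\in S$.

Shrink $U$ so that the only pole of $w_1$ on $U\times X$ is $D$. For general $y$, the polar curve of $w_1(\cdot,y)$ is then the fibre $D^y=D\cap(U\times\{y\})$, which is reduced. Hence $D^y=D^{y'}$ as curves in $U$. The curve $D^y$ has multiplicity at least $m$ at $y$. So, for general $(y,y')\in S$, the fibre $D^{y'}$ has multiplicity at least $m$ at $(y,y')$.

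Since $S$ is generically étale over the second factor, it follows that $F\in I_S^m$ at a general point of $S$. There we also have $\partial_1F\in I_S^{m-1}$. As $S$ dominates the first factor, it gives a point $x'\ne x$ of $X_\Omega$ at which $F$ and $\partial_1F$ have orders at least $m$ and $m-1$. Counting the zeros of the nonzero section $\partial_1F|_C$ at $x$ and $x'$ gives
$$k^2d\ge2m(m-1)\ge m^2,$$
a contradiction. ∎

**Proposition 8.** *If $K_X\equiv aL$ with $a\ge1$, then $h(n)\le16n^3k/a$ for all $n\ge\Lambda$.*

*Proof.* Put $r=h(n)$. The monomials of degree at most two in $w_1,w_2$ show that $r\ge6$. By Lemma 7, the space $R_n$ defines a birational map from $Y$ onto a nondegenerate surface in $\mathbb P^{r-1}$.

Resolve this map on a smooth surface $Y'\to Y$, and let $H$ be a general member of the moving part. It is a smooth irreducible curve, mapped birationally onto a nondegenerate curve of degree $H^2$ in $\mathbb P^{r-2}$. Since $H$ and $\Gamma$ are nef, we have $H^2\le n^2\Gamma^2<2n^2m$. Castelnuovo's bound [ACGH, Chapter III, §2] gives
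$$2g(H)\le2\sum_{i\ge1}\max\{0,\;H^2-1-i(r-3)\}\le\frac{(H^2)^2}{r-3}\le\frac{8n^4m^2}{r}.$$

The space $R_n$ contains $1$ and $\partial_1^{n-p}w_1$, and the latter has a pole of order exactly $n$ along $C$. So the corresponding subsystem of $|nC|$ on $X_\Omega$ has no fixed component, and $H$ pushes forward to the class $nC$. The divisor $K_{Y'/X_\Omega}$ is effective and $H$ is nef, so
$$2g(H)>K_{Y'}\cdot H\ge K_X\cdot nC=ankd.$$
Finally, $m^2\le2m(m-1)\le2k^2d$. Thus $ankd\le16n^4k^2d/r$, which is the claim. ∎

## 6. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Let $j\ge1$ be the least integer with $16\Lambda^jh(\Lambda^j)>\sqrt d$, and put $n=\Lambda^j$. We claim that
$$\Lambda^{(j-1)^2}\le\sqrt d.$$
This is clear if $j=1$. If $j\ge2$, Proposition 6 applies to $1,\Lambda,\dots,\Lambda^{j-1}$. Starting from $h(1)\ge1$, it gives $h(\Lambda^i)\ge\Lambda^{i(i-1)}$ for $i\le j$. Hence
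$$\sqrt d\ge\Lambda^{j-1}h(\Lambda^{j-1})\ge\Lambda^{(j-1)^2},$$
which proves the claim. It follows that
$$n\le\Lambda\exp\sqrt{\tfrac12\log\Lambda\,\log d}.$$
By (1), Proposition 8 and the choice of $n$,
$$\gamma(X)\le\frac1{2k}\le\frac{8n^3}{a\,h(n)}<\frac{128\,n^4}{a\sqrt d}.$$
Substituting the bound for $n$ proves the theorem. ∎

*Proof of Corollary C.* Suppose $\varepsilon(L;1)<Pd/Q$. Then $\gamma>0$, and in the notation of Section 2 the integer $j=Pm-Qk$ satisfies $1\le j\le Pm$. Hence
$$P^2s=j(2Pm-j)+k^2\ge2Pm,$$
that is, $s/m\ge2/P$.

For (1), inequality (4) with $n=3$ gives $s/m\le\frac35+\frac{34}{5\sqrt d}$. This is less than $\frac23$ when $d>102^2$.

For (2), inequality (5) gives $s/m<\frac27$ for large $d$.

For (3), the hyperplane class is primitive, and $q=0$ and $a=d-4$. Theorem A gives $\gamma\le d^{-3/2+o(1)}$. On the other hand,
$$\gamma>\sqrt d\,\big(1-\sqrt{1-Q^{-2}}\big)\ge\frac{\sqrt d}{2Q^2}\ge\frac1{4P^2\sqrt d}\ge\frac14\,d^{-3/2+2\eta}.$$
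These bounds are incompatible for large $d$. ∎

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[Ba] T. Bauer, Seshadri constants on algebraic surfaces, *Math. Ann.* 313 (1999).

[Ca] X.-Z. Cao, Maximal multipoint Seshadri constants on very general surfaces in projective three-space, arXiv:2612.00688.

[EL] L. Ein, R. Lazarsfeld, Seshadri constants on smooth surfaces, *Astérisque* 218 (1993).

[FSST] Ł. Farnik, T. Szemberg, J. Szpond, H. Tutaj-Gasińska, Restrictions on Seshadri constants on surfaces, arXiv:1602.08984.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[KSS] A. L. Knutsen, W. Syzdek, T. Szemberg, Moving curves and Seshadri constants, arXiv:0809.2160.

[Ko] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

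[Ro] S. Rollenske, Transforming local positivity: from minimal valuations to irrational Seshadri constants, arXiv:2611.18289.

[St] A. Steffens, Remarks on Seshadri constants, *Math. Z.* 227 (1998); arXiv:alg-geom/9507009.

[Sz] T. Szemberg, Bounds on Seshadri constants on surfaces with Picard number 1, arXiv:1104.1198.
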